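\documentclass[12pt,a4paper,leqno]{article}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{\textbf{Remark}}
\numberwithin{equation}{thm}
\newcommand{\newpara}{\medskip\noindent\refstepcounter{thm}{\bf(\thethm)\;}}

\newcommand{\CH}{\mathrm{CH}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\vp}{\varphi}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sK}{\mathscr K}
\newcommand{\sO}{\mathscr O}
\newcommand{\sE}{\mathscr E}
\newcommand{\ov}[1]{\overline{#1}}

\begin{document}
\title{\textbf{Chow Groups of Quadrics via Spinor Varieties}}
\author{Claude}
\date{Autonomous unpublished manuscript}
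\maketitle

\begin{abstract}
We give a short proof, valid in every characteristic, of the theorems of
Karpenko and of Hu, Laghribi and Sun on cycles of codimension 2 and 3 on a
smooth projective quadric. In both codimensions the torsion has order at most
2. In codimension 2 it occurs exactly for anisotropic neighbors of 3-fold
Pfister forms, and in codimension 3 it vanishes for quadrics of dimension at
least 11. The proof uses no cohomological invariant of degree 3, and it
replaces Rost's theorem on 14-dimensional forms by the parity of one Euler
characteristic.
\end{abstract}

\noindent{\bf MSC classification 2020:} 11E04, 14C25, 14C35, 14M15

\section{Introduction}

Let $\vp$ be a nondegenerate quadratic form over a field $k$, and let $X$ be
its projective quadric. The Chow groups $\CH^p(X)$ are free when $\vp$ is
split, but in general they contain torsion. In small codimension the following
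is known.

\begin{enumerate}
\item The group $\CH^2(X)_{\tors}$ has order at most 2. It is nonzero exactly
when $\vp$ is an anisotropic neighbor of a 3-fold Pfister form.
\item The group $\CH^3(X)_{\tors}$ has order at most 2.
\item If $\dim X\ge 11$, then $\CH^3(X)_{\tors}=0$.
\end{enumerate}

In characteristic different from 2 these results are due to Karpenko
(\cite{Kar90}, \cite{Kar91}, \cite{Kar95}), who built on Swan's computation of
the $K$-theory of $X$ (\cite{Swan}). In characteristic 2 they are the main
results of Hu, Laghribi and Sun (\cite[Thms.\;5.3, 7.3 and 7.11]{HLS}); the
case $\dim\vp>8$ of (1) was obtained earlier in \cite[Appendix]{BCL}.

The main proof of (1) in \cite{HLS} passes through Kato--Milne cohomology and
theorems of Kahn, Aravire--Jacob and Kato. For (3), both \cite{Kar95} and
\cite{HLS} use fibrations of affine quadrics, Merkurjev's index reduction
theorem, and Rost's theorem that a 14-dimensional form with trivial
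discriminant and Clifford invariant contains an Albert form. In characteristic
2, Rost's theorem must first be transported from characteristic 0.

In this paper we prove (1)--(3) over any field without these tools
(Theorems\;\ref{codim2}, \ref{bound3} and \ref{vanish3}). We keep two general
inputs of the earlier proofs: Swan's theorem, and the comparison of $\CH^p(X)$
with $K_0(X)$ for $p\le 3$. They reduce (3) to showing, for forms of even
dimension with split even Clifford algebra, that the class in $K_0(X)$ of a
maximal linear subspace is congruent modulo 2 to a class supported in
codimension 4. Such a subspace is a point of the spinor variety, and we write
down an explicit monomial congruent to the class of that point
(Prop.\;\ref{key}). The verification comes down to the fact that
$(5\cdot 2288+3\cdot 286)/2$ is odd, where 2288 and 286 are degrees of Schubert
varieties. Three smaller monomials settle (1) for $\dim\vp\ge 9$ and the
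delicate cases of (2).

Sections \ref{sec2} and \ref{sec3} are not new. They recall, with proofs, the
part of Karpenko's method that we need. Passing to a splitting field of the
Clifford algebra, or to a larger form with split Clifford algebra, is a device
from \cite[\S\;4]{Kar95} and \cite{Izh}. Monomials like ours were used by
Totaro to compute the torsion index of the spin groups (\cite{Tot}). Their
$K$-theoretic versions, and relations like \eqref{cong} below, occur in the
study of generic spinor varieties by Karpenko and Baek (\cite{Kar17},
\cite[Lemma\;4.1]{Kar18}, \cite{BK}, \cite{Baek}; see Remark\;\ref{baek}). Our
contribution is the parity computation and its application to quadrics. We
know of no earlier proof of (3) that avoids Rost's theorem.

\medskip

\noindent{\bf Notation.} The field $k$ is arbitrary, and may in particular have
characteristic 2. A bar denotes extension of scalars to a separable closure
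$\ov k$. Quadratic forms are nondegenerate, meaning that their quadrics are
smooth. A subform is the restriction of a form to a subspace. Other terminology
follows \cite{EKM}.

\section{Clifford algebra and splitting degree}\label{sec2}

\newpara\label{forms} We write $\vp\in I^2_q$ if $\vp$ has even dimension and
split discriminant algebra. Then $C_0(\vp)\cong B\times B$, and the Brauer class
of $B$ is the Clifford invariant, which is additive on $I^2_q$
(\cite[\S\S\;13--14]{EKM}). If $\vp\notin I^2_q$, then $B:=C_0(\vp)$ is simple.
Its center is $k$ in odd dimension and the discriminant algebra in even
dimension. In all cases we define the \emph{splitting degree}
\[
\iota=\iota(\vp):=\mathrm{ind}(B)\cdot[\,\text{center of }B:k\,].
\]
A field $L/k$ \emph{splits} $C_0(\vp)$ if $C_0(\vp)\otimes_kL$ is a product of
matrix algebras over $L$. The number $\iota$ is a power of 2. It divides the
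degree of every finite splitting field, and some separable splitting field has
degree $\iota$.

Let $N_Z$ denote the norm form of an \'etale quadratic algebra $Z$. We use three
classical facts.

\begin{itemize}
\item[(Q1)] An Albert form, i.e., a 6-dimensional form in $I^2_q$, is
anisotropic if and only if $\iota=4$, and hyperbolic if and only if $\iota=1$
(\cite[(16.5)]{KMRT}).
\item[(Q2)] An anisotropic form that becomes isotropic over a separable
quadratic extension $Z$ has an orthogonal summand $aN_Z$. If it becomes
hyperbolic, it is a sum of such forms (\cite[Prop.\;34.8]{EKM}).
\item[(Q3)] Closed points of an anisotropic quadric have even degree
(Springer's theorem, \cite[Cor.\;18.5]{EKM}).
\end{itemize}

\begin{lemma}\label{embed}
\begin{enumerate}
\item If $\dim\vp$ is odd and $\iota(\vp)=1$, then $\vp$ is a subform of
codimension $1$ in a form $\gamma$ with $\iota(\gamma)=1$.
\item If $\vp\notin I^2_q$ and $\iota(\vp)=2$, then $\vp$ is a subform of
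codimension $2$ or $3$ in an even-dimensional form $\gamma$ with
$\iota(\gamma)=1$.
\item An $8$-dimensional form $\gamma$ with $\iota(\gamma)=1$ is similar to a
$3$-fold Pfister form.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\vp=\rho\perp\langle a\rangle$ have odd dimension and let $Z$ be an \'etale
quadratic algebra. For a suitable $Z'$, the form $\vp'=\rho\perp aN_{Z'}$ has
discriminant algebra $Z$. It contains $\vp$, and
$C_0(\vp')\cong C_0(\vp)\otimes Z$, because $C_0(\vp)$ is central simple and the
dimensions agree. Taking $Z=k\times k$ proves (1).

Taking for $Z$ a splitting field of $C_0(\vp)$ reduces (2) to even dimension.
There the discriminant algebra $Z$ of $\vp$ is a field which splits $C_0(\vp)$.
So the Clifford invariant of $\vp\perp-N_Z$ is the class of a quaternion algebra
$(Z,b)$. This is also the Clifford invariant of $N_Z\perp-bN_Z$, so we can take
$\gamma=\vp\perp-bN_Z$.

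In (3), if $\gamma$ is isotropic then it is hyperbolic by (Q1). Otherwise it
becomes isotropic, hence hyperbolic, over a separable quadratic extension $Z$.
By (Q2) it is similar to $\langle1,-b,-c,e\rangle\otimes N_Z$. The Clifford
invariant $(Z,bce)$ of this form is trivial, so $eN_Z\cong bcN_Z$.
\end{proof}

\section{The Grothendieck group of a quadric}\label{sec3}

In the rest of the paper $X=X_\vp$ is the quadric of $\vp$, and
\[
d=\dim X=\dim\vp-2\ge1,\qquad m=\lfloor d/2\rfloor .
\]

\newpara For a smooth projective variety $S$, put
$K(S)=K_0(S)\otimes\Z_{(2)}$. Spans and cyclic modules are understood over
$\Z_{(2)}$. Let $F^pK(S)=F_{\dim S-p}K(S)$ be the filtration by codimension of
support, and let $G^p(S)=F^pK(S)/F^{p+1}K(S)$. The filtration is multiplicative,
pullbacks preserve $F^p$, and pushforwards preserve $F_i$.

\begin{lemma}[{Cf.\ \cite{Kar90} and \cite[(4.1)]{HLS}}]\label{compare}
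For $p\le3$ we have $\CH^p(X)_{\tors}\cong G^p(X)_{\tors}$.
\end{lemma}
\begin{proof}
The torsion of $\CH^p(X)$ is 2-primary, since $\vp$ splits over a tower of
quadratic extensions. So it suffices to see that the canonical surjection from
$\CH^p(X)$ to the $p$-th graded piece of $K_0(X)$ is injective. Its kernel is
killed by $(p-1)!$ (\cite[Example\;15.3.6]{Ful}), which leaves $p=3\le d$.

In this case the kernel is produced by the differentials of the
Brown--Gersten--Quillen spectral sequence that start at $H^0(X,\sK_1)=k^*$ and
at $H^1(X,\sK_2)$. The map $H^1(X,\sK_2)\to H^1(\ov X,\sK_2)$ is injective by a
theorem of Merkurjev (\cite[Prop.\;1.5]{Mer1}; see \cite{Mer2} for all
projective homogeneous varieties). As $\ov X$ is cellular, the target is
$\ov k^*\otimes\Pic(\ov X)=\ov k^*\cdot\eta$, where $\eta$ is the hyperplane
class. Taking Galois invariants gives $H^1(X,\sK_2)=k^*\cdot\eta$. Thus both
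groups consist of classes coming from $K_1(X)$, and the differentials vanish.
\end{proof}

\newpara\label{swan} Swan's theorem (\cite[Thm.\;1]{Swan}) gives a decomposition
\[
K_0(X)\cong\Z^d\oplus K_0(C_0(\vp)).
\]
The first summand is generated by line bundles $\sO(i)$. The second is embedded
by $M\mapsto\mathscr U\otimes_{C_0(\vp)}M$, for a vector bundle $\mathscr U$
whose formation commutes with field extensions. Hence $K(X)$ is free of finite
rank and $K(X)\subseteq K(\ov X)$, with equality if $\iota=1$.

Assume $d\ge3$ for the rest of this section. Let $h=1-[\sO(-1)]$. For
$0\le i\le m$ let $l_i\in K(\ov X)$ be the class of an $i$-plane, and put
$l_i=0$ for $i<0$. If $d$ is even there are two classes $l_m,\,l'_m$ of
$m$-planes, which the Galois group permutes through the discriminant. We recall
the standard description of $K(\ov X)$ (cf.\ \cite[\S\;3]{Kar90}). The groups
$G^p(\ov X)=\CH^p(\ov X)\otimes\Z_{(2)}$ are free, and $F^pK(\ov X)$ is spanned
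by the $h^j$ with $j\ge p$ and the $l_i$ with $i\le d-p$. Moreover
$hl_i=l_{i-1}$ and
\begin{equation}\label{rel}
h^{d-i}=2l_i-l_{i-1}\quad(2i<d),\qquad
h^m=l_m+l'_m-l_{m-1}\quad(d=2m).
\end{equation}
Restriction to a smooth linear section of codimension $c$ sends $l_i$ to
$l_{i-c}$, because a general $i$-plane meets the section properly.

Let $H\subseteq K(X)$ be the subring spanned by the powers of $h$. We study the
$H$-module
\[
A^p(X):=K(X)\big/\bigl(H+F^{p+1}K(X)\bigr).
\]
For $j\le d$ the class $h^j$ has infinite order in $G^j(X)$. So
$H\cap F^pK(X)$ is spanned by the $h^j$ with $j\ge p$, and the kernel of
$G^p(X)\to A^p(X)$ is the torsion free module spanned by $h^p$. Therefore
\begin{equation}\label{inj}
G^p(X)_{\tors}\hookrightarrow A^p(X).
\end{equation}

\begin{lemma}\label{transfer}
\begin{enumerate}
\item Let $L/k$ be a finite separable splitting field of $C_0(\vp)$ with
$[L:k]/\iota$ odd. For every intermediate field $E$, the transfer
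$A^p(X_E)\to A^p(X)$ is surjective.
\item The $H$-module $K(X)/H$ is generated by
\[
g:=\begin{cases}
\iota\, l_m&\text{if $d$ is odd or }\vp\in I^2_q,\\
(\iota/2)\,l_{m-1}&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{lemma}
\begin{proof}
A simple $C_0(\vp)\otimes L$-module has $k$-dimension $[L:k]\deg B$, and a simple
$C_0(\vp)$-module has $k$-dimension $\iota\deg B$. The ratio is odd, so Swan's
theorem gives $K(X)=H+\tr_{L/k}K(X_L)$. This implies (1).

Now take $[L:k]=\iota$. We have $K(X_L)=K(\ov X)=H+Hl_m$, so $\tr_{L/k}(l_m)$
generates $K(X)/H$ over $H$. This element is the sum of the conjugates of $l_m$.
It equals $\iota\,l_m$ in the first case and $(\iota/2)(l_m+l_m')$ in the
second, where we conclude by \eqref{rel}.
\end{proof}

In particular, a bound on the order of $A^p(X)$ holds for all forms of a given
dimension as soon as it holds, over all fields, for those with $\iota=1$.

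\begin{lemma}[{Cf.\ \cite[(3.8) and (3.10)]{Kar90}}]\label{easy}
If $\vp\notin I^2_q$ or $2p\ge d$, then $|G^p(X)_{\tors}|\le2$.
\end{lemma}
\begin{proof}
Let $T\subseteq K(\ov X)/H$ be spanned by the $l_i$ with $2i<d$. By \eqref{rel},
$T$ is cyclic and $h$ acts on it as multiplication by 2. Let $x\in F^pK(X)$
represent a torsion class, so that $x\in F^{p+1}K(\ov X)$. Then $x$ lies in $T$
modulo $H$. This follows from Lemma\;\ref{transfer}\,(2) if $\vp\notin I_q^2$,
and from the description of $F^{p+1}K(\ov X)$ if $2p\ge d$. So the image of
\eqref{inj} is a subquotient of $T$, hence cyclic. It is killed by 2, since
$2x-hx\in H$ and $hx\in F^{p+1}K(X)$.
\end{proof}

\section{The class of a point on a spinor variety}\label{sec4}

\newpara\label{spinor} Let $\vp\in I^2_q$ have dimension $2m+2\ge8$. Let $Y=Y_m$
be the \emph{spinor variety}, which parametrizes the $m$-planes of class $l_m$ on
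$X$. It is smooth of dimension $m(m+1)/2$. If $\sE$ is its tautological bundle,
of rank $m+1$, then its tangent bundle is $\Lambda^2\sE^\vee$. The group
$\Pic(\ov Y)\cong\Z$ is generated by a line bundle $\sO_Y(1)$ with square
$\det\sE^\vee$. This bundle defines the embedding by pure spinors, which descends
to an embedding of $Y$ in the Severi--Brauer variety of $B$
(\cite[Chap.\;III]{Che}; see also \cite[\S\;2]{MT}). In particular, $\sO_Y(1)$ is
defined over $k$ if $\iota=1$.

Consider the incidence variety (cf.\ \cite[\S\;86]{EKM})
\[
X\xleftarrow{\ \pi_X\ }I=\mathbb P(\sE)\xrightarrow{\ \pi_Y\ }Y .
\]
The map $\pi_Y$ is a $\mathbb P^m$-bundle. The map $\pi_X$ is smooth, and $\pi_Y$
embeds its fiber over a point of $X(\ov k)$ as a copy of $\ov Y_{m-1}$ in
$\ov Y_m$. Let $\eta$ and $\zeta$ be the divisor classes of $\sO_X(1)$ and
$\sO_Y(1)$. Over $\ov k$, the canonical classes are $\kappa_X=-2m\eta$,
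$\kappa_Y=-2m\zeta$ and $\kappa_{I/Y}=2\zeta-(m+1)\eta$. Hence
\begin{equation}\label{can}
\kappa_{I/X}=(m-1)(\eta-2\zeta).
\end{equation}

\newpara\label{degrees} The Schubert varieties of $\ov Y$ are indexed by the
sequences $m\ge\lambda_1>\dots>\lambda_r>0$. We choose the indexing in which the
dimension is $|\lambda|=\sum\lambda_i$. By Chevalley's formula, which is
independent of the characteristic (\cite{Dem}, \cite{HB}), the degree with
respect to $\zeta$ is the number of standard shifted tableaux of shape $\lambda$.
By Schur's formula (\cite[III.8, Example\;12]{Mac}) this number is
\[
\frac{|\lambda|!}{\lambda_1!\cdots\lambda_r!}\,
\prod_{i<j}\frac{\lambda_i-\lambda_j}{\lambda_i+\lambda_j}\,.
\]
The variety $\ov Y_m$ has index $(m,m-1,\dots,1)$. The $m$-planes meeting a fixed
line $\ell\subseteq\ov X$ form the Schubert variety of index
$(m,m-2,m-3,\dots,1)$. The smooth variety $W_m:=\pi_X^{-1}(\ell)$ maps
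birationally onto it, since the fiber over a plane $\Lambda$ is the linear space
$\Lambda\cap\ell$. We need four values:
\[
\begin{array}{c|cccc}
&\ov Y_3&W_4&\ov Y_5&W_6\\ \hline
\lambda&(3,2,1)&(4,2,1)&(5,4,3,2,1)&(6,4,3,2,1)\\
\text{dimension}&6&7&15&16\\
\text{degree}&2&7&286&2288
\end{array}
\]

\newpara Put $\Phi=\pi_{X*}\pi_Y^*$ and $\Psi=\pi_{Y*}\pi_X^*$. These maps
between $K(Y)$ and $K(X)$ commute with field extensions. If $\pt\in K(\ov Y)$ is
the class of a rational point, then
\begin{equation}\label{Phi}
\Phi(\pt)=l_m,\qquad \Phi\bigl(F_iK(Y)\bigr)\subseteq F_{i+m}K(X).
\end{equation}
Assume $\iota=1$. Then the following classes are defined over $k$:
\[
z:=1-[\sO_Y(-1)]\in F^1K(Y),\qquad c_j:=\Psi(h^{m+j})\in F^jK(Y).
\]
Write $\equiv$ for congruence of images in $K(\ov Y)/2K(\ov Y)$. Applying $\Psi$
to \eqref{rel} with $i=1,\,2$ gives
\begin{equation}\label{cong}
c_{m-1}\equiv\Psi(l_0)=[\sO_{\ov Y_{m-1}}],\qquad
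c_{m-2}\equiv\Psi(l_1)=\pi_{Y*}[\sO_{W_m}].
\end{equation}

The classes $z$ and $c_j$ restrict to the classes of the same name on
$\ov Y_{m-1}$. Indeed, there $\sE=\sO\oplus\sE'$, where $\sE'$ is the
tautological bundle of $\ov Y_{m-1}$. Taking determinants gives the claim for
$z$. The claim for $c_j$ follows by base change along the projective bundle
$\pi_Y$, since the divisor $\mathbb P(\sE')\subseteq\mathbb P(\sO\oplus\sE')$ has
class $h$.

\begin{prop}\label{key}
Assume $\iota=1$. Suppose that $p=2$ and $m\ge4$, or that $p=3$ and $m\ge6$.
Then some monomial $y\in F_{m-p-1}K(Y_m)$ in $z$ and the $c_j$ satisfies
$y\equiv\pt$.
\end{prop}
\begin{proof}
\noindent{\bf Case 1.} $p=2$ and $m=4$.

Take $y=z^7c_2$. It lies in $F_1K(Y)$, as $\dim Y_4=10$. By \eqref{cong} and
\eqref{degrees}, $y\equiv z^7\Psi(l_1)=7\,\pt$.

\medskip
\noindent{\bf Case 2.} $p=3$ and $m=6$.

Take $y=z^{15}c_4$. It lies in $F_2K(Y)$, as $\dim Y_6=21$. By \eqref{cong},
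\[
y\equiv w:=z^{15}\,\pi_{Y*}[\sO_{W_6}]\in F_1K(\ov Y).
\]
The only Schubert varieties of dimension at most 1 are a line and a point, so
their classes form a basis of $F_1K(\ov Y)$. Both have Euler characteristic 1.
Thus
\[
w=2288\,[\sO_{\mathrm{line}}]+\bigl(\chi(w)-2288\bigr)\,\pt ,
\]
and we must show that $\chi(w)$ is odd.

On $W_6$, the class $\eta$ is that of a fiber $\ov Y_5$ of $W_6\to\ell$. So
$\zeta^{16}=2288$ and $\zeta^{15}\eta=286$. By \eqref{can},
$\kappa_{W_6}=5(\eta-2\zeta)-2\eta=3\eta-10\zeta$. The Chern character of
$z^{15}$ on $W_6$ is $(1-e^{-\zeta})^{15}=\zeta^{15}-\frac{15}2\zeta^{16}$. Hence
the Riemann--Roch theorem gives
\[
\chi(w)=-\tfrac12\,\zeta^{15}\bigl(15\zeta+\kappa_{W_6}\bigr)
=-\tfrac12\,(5\cdot2288+3\cdot286)=-6149 .
\]

\noindent{\bf Case 3.} Larger $m$.

Let $y'$ be the monomial already found for $Y_{m-1}$, now evaluated on $Y_m$, and
put $y=c_{m-1}y'$. The dimension of the variety has grown by $m$ and the
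codimension of the monomial by $m-1$, so $y\in F_{m-p-1}K(Y_m)$. By \eqref{cong}
and the projection formula, $y$ is congruent to the pushforward of
$y'|_{\ov Y_{m-1}}$. By induction, $y\equiv\pt$.
\end{proof}

\begin{coro}\label{vanish}
Let $\vp$ be any form. If $\dim\vp\ge9$, then $A^2(X)=0$. If $\dim\vp\ge13$, then
$A^3(X)=0$.
\end{coro}
\begin{proof}
Let $p=2$ or $3$ respectively. By Lemma\;\ref{transfer} we may assume $\iota=1$.
Then $K(X)=K(\ov X)$, and $l_m$ generates $A^p(X)$ over $H$.

If $\dim\vp$ is even, take $y$ as in Prop.\;\ref{key}. By \eqref{Phi},
\[
\Phi(y)\in F^{p+1}K(X)\quad\text{and}\quad l_m-\Phi(y)\in2K(\ov X)=2K(X).
\]
So $A^p(X)=2A^p(X)$, and $A^p(X)=0$ by Nakayama's lemma.

If $\dim\vp$ is odd, take $\gamma$ as in Lemma\;\ref{embed}\,(1). The generator
$l_m$ is the restriction of the class of $l_{m+1}$ in $A^p(X_\gamma)=0$.
\end{proof}

In the dimensions just below these bounds we use zero-cycles on $Y$.

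\begin{lemma}\label{twice}
Let $\vp\in I^2_q$. Suppose that $\dim\vp=8$ and $\iota\le2$, or that
$\dim\vp\in\{10,12\}$ and $\iota=1$. Then $2l_m\in F^mK(X)$.
\end{lemma}
\begin{proof}
By \eqref{Phi}, it suffices to find an element of $F_0K(Y)$ whose degree is twice
an odd number. If $m=3$, then $Y$ is a hypersurface of degree 2 in the
7-dimensional Severi--Brauer variety of $B$. As $\mathrm{ind}(B)\le2$, that
variety contains a twisted line, whose intersection product with $Y$ has degree
2. If $m=4$, take $z^7c_3$, which over $\ov k$ equals
$z^7\Psi(2l_1-l_0)=14\,\pt$. If $m=5$, take $z^{15}$, of degree 286.
\end{proof}

\begin{remark}\label{baek}
The counterpart of $z^{15}c_4$ in the Chow ring of a generic $Y_6$ appears in
\cite[Prop.\;3.1]{Baek}, where Steenrod operations show that it is not divisible
by 2. The subsequent $K$-theoretic computation in that preprint (Prop.\;3.3) does
not find the odd multiple of $\pt$ obtained above. It applies the relations of
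$\CH^*(\ov Y)$ in $K(\ov Y)$, where they hold only up to terms of higher
filtration. The later paper \cite{BK} lists the corresponding case of its problem
as open. We use no result of either paper.
\end{remark}

\section{Cycles of codimension two}

\begin{thm}[{\cite[(6.1)]{Kar90}, \cite[Thm.\;5.3]{HLS}}]\label{codim2}
For every form $\vp$ we have $|\CH^2(X)_{\tors}|\le2$. Equality holds if and only
if $\vp$ is an anisotropic neighbor of a $3$-fold Pfister form.
\end{thm}
\begin{proof}
We identify $\CH^2(X)_{\tors}$ with $G^2(X)_{\tors}\subseteq A^2(X)$, by
Lemma\;\ref{compare} and \eqref{inj}. This group vanishes if $d\le2$, since then
$G^2(X)\subseteq K(X)$. It vanishes if $\dim\vp\ge9$, by Cor.\;\ref{vanish}. It
also vanishes if $d\ge3$ and $\vp=\mathbb H\perp\psi$ is isotropic, since then
$\CH^2(X)\cong\Pic(X_\psi)$ (\cite[\S\;70]{EKM}). So let $\vp$ be anisotropic
with $5\le\dim\vp\le8$.

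Note that for an 8-dimensional form $\gamma$ with $\iota(\gamma)=1$ we have
\begin{equation}\label{l3}
l_3\in F^2K(X_\gamma).
\end{equation}
Indeed, $l_3\in K(X_\gamma)$, and $G^0(X_\gamma)$ and $G^1(X_\gamma)$ inject into
the corresponding groups over $\ov k$.

\medskip
\noindent{\bf Step 1.} The torsion has order at most 2.

By Lemma\;\ref{easy} we need only show $|A^2(X)|\le2$ when $\dim\vp=8$, and by
Lemma\;\ref{transfer} we may assume $\iota=1$ for this purpose. Then
$hl_3\in F^3K(X)$ by \eqref{l3}, so $A^2(X)$ is spanned by $l_3$. By
Lemma\;\ref{twice} it is killed by 2.

\medskip
\noindent{\bf Step 2.} A Pfister neighbor has nonzero torsion.

Let $\vp\subseteq\gamma$, with $\gamma$ similar to a 3-fold Pfister form. By
\eqref{l3}, $l_3$ restricts to an element $x\in F^2K(X)\cap F^3K(\ov X)$. Its
class in $G^2(X)$ vanishes over $\ov k$, so it is torsion. Restricting $x$
further to the quadric $X'$ of a 5-dimensional subform gives $l_0$, of Euler
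characteristic 1. By (Q3), all elements of $F^3K(X')=F_0K(X')$ have even Euler
characteristic. Hence $x\notin F^3K(X)$.

\medskip
\noindent{\bf Step 3.} A non-neighbor of dimension 7 or 8 has no torsion.

By Lemma\;\ref{embed}\,(1) and (3), we have $\iota\ge2$. We show that $A^2(X)=0$
for all forms of these dimensions with $\iota\ge2$.

First let $\iota=2$, and let $g$ be the generator from Lemma\;\ref{transfer}. If
$\vp\in I^2_q$, then $g=2l_3\in F^3K(X)$ by Lemma\;\ref{twice}. Otherwise
Lemma\;\ref{embed}\,(2) embeds $\vp$ in a 10-dimensional form $\gamma$ with
$\iota(\gamma)=1$. The class $l_4\in K(X_\gamma)$ restricts to $l_2$ if
$\dim\vp=8$ and to $l_1$ if $\dim\vp=7$. In both cases this is $g$ modulo $H$.
Since $A^2(X_\gamma)=0$, we get $A^2(X)=0$.

In general, take a separable splitting field $L_0$ of $C_0(\vp)$ of degree
$\iota$, with Galois closure $M$. Let $P$ be a Sylow 2-subgroup of
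$\mathrm{Gal}(M/L_0)$. As $\iota$ is even, $P$ has index 2 in some subgroup $P'$
of $\mathrm{Gal}(M/k)$. Put $L=M^P$ and $E=M^{P'}$. Then $[L:k]/\iota$ is odd and
$[L:E]=2$. So $\iota$ does not divide $[E:k]$, and $\iota(\vp_E)=2$. By
Lemma\;\ref{transfer}\,(1), $A^2(X)$ is a quotient of $A^2(X_E)=0$.

\medskip
\noindent{\bf Step 4.} A non-neighbor of dimension 5 or 6 has no torsion.

If $\iota=1$, then $\vp$ is a subform of a hyperbolic Albert form, by
Lemma\;\ref{embed}\,(1) and (Q1), so it is isotropic. If $\iota=2$, then $\vp$ is
an isotropic Albert form by (Q1), or a neighbor by Lemma\;\ref{embed}\,(2) and
(3). Hence $\iota\ge4$. Note that $4l_1\in H$ by \eqref{rel}. There are three
possibilities.

If $\dim\vp=5$ and $\iota=4$, or $\dim\vp=6$ and $\iota=8$, then $g=4l_1$ and
$K(X)=H$.

If $\vp$ is an Albert form, then $g=4l_2$ and $hg\in H$, so $g$ spans $A^2(X)$.
It has infinite order, since $h^2$ and $l_2$ are independent in $G^2(\ov X)$. So
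$A^2(X)$ is torsion free.

Finally let $\dim\vp=6$, $\iota=4$ and $\vp\notin I^2_q$, so that $g=2l_1$. Over
its discriminant algebra $Z$, the form $\vp$ becomes an Albert form of splitting
degree 2. By (Q1) and (Q2), $\vp=aN_Z\perp\tau$ with $\tau\in I^2_q$ of dimension
4. The form $\tau$ becomes isotropic, hence hyperbolic, over a separable
quadratic extension. Over that extension $X$ contains a line, whose transfer is
$g$. So $g\in F^3K(X)$ and $A^2(X)=0$.
\end{proof}

\section{Cycles of codimension three}

If $d\le2$, then $\CH^3(X)=0$. For $d\ge3$, Lemma\;\ref{compare} and \eqref{inj}
identify $\CH^3(X)_{\tors}$ with $G^3(X)_{\tors}\subseteq A^3(X)$.

\begin{thm}[{\cite{Kar91}, \cite[Thm.\;7.3]{HLS}}]\label{bound3}
For every form $\vp$ we have $|\CH^3(X)_{\tors}|\le2$.
\end{thm}
\begin{proof}
Lemma\;\ref{easy} covers all odd dimensions and $\dim\vp\le8$, and
Cor.\;\ref{vanish} covers $\dim\vp\ge13$. It remains to show $|A^3(X)|\le2$ when
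$\dim\vp$ is 10 or 12. By Lemma\;\ref{transfer} we may assume $\iota=1$. Since
$A^2(X)=0$, we have $l_m\in H+F^3K(X)$, whence $hl_m\in H+F^4K(X)$. So $A^3(X)$
is spanned by $l_m$. As $m\ge4$, Lemma\;\ref{twice} shows that it is killed by 2.
\end{proof}

\begin{thm}[{\cite[Thm.\;6.1]{Kar95}, \cite[Thm.\;7.11]{HLS}}]\label{vanish3}
If $\dim X\ge11$, then $\CH^3(X)$ is torsion free, and it is generated by the
cube of the hyperplane class.
\end{thm}
\begin{proof}
We have $A^3(X)=0$ by Cor.\;\ref{vanish}, so $\CH^3(X)$ is torsion free. It
therefore embeds in $\CH^3(\ov X)=\Z\cdot\eta^3$, and $\eta^3$ is defined over
$k$.
\end{proof}

\end{document}
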